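\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\def\D{\mathscr D}
\def\E{\mathcal E}
\def\H{\mathcal H}
\def\R{\mathbb R}
\def\S{\mathscr S}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\one{\mathbf 1}
\def\tf{\mathsf t}
\def\bff{\mathsf b}
\def\vf{\mathsf v}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{{\Large\textbf{Symmetrised time delay and anisotropic Lavine's formula\\
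under optimal decay}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a potential has to decay for the time delay, defined by sojourn times in
dilated regions, to exist. In dimension $d\ge2$, symmetrised time delay exists for all potentials
decaying faster than $|x|^{-5/4}$. No derivative of the potential is needed, and the region may be
any symmetric convex body. For regular regions the limit is given by an anisotropic Lavine's
formula. The exponent is optimal: for each region, balls included, some smooth potential of size
$O(|x|^{-5/4})$ has no finite time delay. In dimension one the positive results hold for all
short-range potentials.
\end{abstract}

\section{Introduction and main results}

Time delay measures how much longer a scattered particle stays in a large region than a free one.
For balls it converges to the Eisenbud-Wigner time delay, which Lavine's formula \cite{Lav74}
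expresses through the virial of the potential. For other shapes the usual definition has no limit
\cite{SM92} and must be symmetrised \cite{GT07}. Tiedra de Aldecoa \cite{Tie} proved the existence
of symmetrised time delay, and an anisotropic Lavine's formula, for potentials decaying faster than
$|x|^{-4}$. In this paper we find the decay that these results really require.

We begin with the definitions. Let $H_0:=-\frac12\Delta$ and $H:=H_0+V$ act in $\H:=L^2(\R^d)$,
with wave operators $W_\pm$ and scattering operator $S:=W_+^*W_-$. Let $\Sigma$ be a bounded open
neighbourhood of $0$, and $\Sigma_r:=r\Sigma$. The free and the full sojourn times of a state
$\varphi$ are
$$
T_r^0(\varphi):=\int_\R\d t\,\|\one_{\Sigma_r}\e^{-itH_0}\varphi\|^2,\qquad
T_r(\varphi):=\int_\R\d t\,\|\one_{\Sigma_r}\e^{-itH}W_-\varphi\|^2.
$$
The usual and the symmetrised time delays are
$$
\tau_r^{\rm in}(\varphi):=T_r(\varphi)-T_r^0(\varphi),\qquad
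\tau_r(\varphi):=T_r(\varphi)-\tfrac12\big[T_r^0(\varphi)+T_r^0(S\varphi)\big].
$$
Suppose that $V$ decays like $|x|^{-\kappa}$, with no condition on its derivatives. To our knowledge,
the best conditions known for the existence of the limit $r\to\infty$ are $\kappa>2$ for balls
\cite{ACS} and $\kappa>4$ for other regions \cite{Tie}. Set
$$
\kappa_1:=1,\qquad\kappa_d:=\tfrac54\quad(d\ge2).
$$
We first prove that for $\kappa>\kappa_d$
\begin{equation}\label{delay}
\lim_{r\to\infty}\tau_r(\varphi)=\tf_{G_\Sigma}(S\varphi)-\tf_{G_\Sigma}(\varphi),\qquad
\tf_G(\varphi):=\re\<Q\varphi,(\nabla G)(P)\varphi\>,
\end{equation}
where $G_\Sigma$ is the function attached to $\Sigma$ in \cite{GT07} (see Theorem \ref{T-delay}).
The state $\varphi$ has to be localised in energy and to belong to the domain of $\<Q\>^s$ for some
$s>\frac12$, instead of $s>2$ in \cite{Tie}. Next, if $G_\Sigma$ is of class $C^4$, we obtain for
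the same potentials and states the anisotropic Lavine's formula
\begin{equation}\label{lavine}
\lim_{r\to\infty}\tau_r(\varphi)=\lim_{R\to\infty}\int_\R\d t\,
\big\<u(t),\big(2V^R-i[V^R,D_\Sigma]\big)u(t)\big\>
\end{equation}
(see Theorem \ref{T-lavine}). Here $u(t):=\e^{-itH}W_-(2H_0)^{-1/2}\varphi$ is the scattering state
for the full potential, $V^R:=V\one_{\{|x|<R\}}$, and $D_\Sigma$ is the anisotropic generator of
dilations. The auxiliary symbol used in \cite{Tie} to regularise $D_\Sigma$ is no longer present.
Finally we show that for $d\ge2$ the limit may fail to exist when $V=O(|x|^{-5/4})$ (see Theorem
\ref{T-sharp}). For $d=1$ the exponent $1$ is also optimal, since the wave operators do not exist
for Coulomb decay.

The paper is organised as follows. Section \ref{S-regions} describes the regions and the form
$\tf_G$. Section \ref{S-estimates} contains the propagation estimates on which the positive results
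rest. Formulas \eqref{delay} and \eqref{lavine} are proved in Sections \ref{S-delay} and
\ref{S-lavine}, and the counterexamples are constructed in Section \ref{S-sharp}. Two routine lemmas
are proved in the appendix.

The exponent $\frac54$ comes from diffraction. A grating of height $\Lambda^{-\kappa}$ and period
$\sqrt\Lambda$, placed at distance $\Lambda$, deflects a fraction $\Lambda^{2-2\kappa}$ of the
incoming wave. This fraction misses $\Sigma_r$ if $r$ is a small multiple of $\sqrt\Lambda$, and the
sojourn time drops by about $\Lambda^{5/2-2\kappa}$. The main difficulty is to show that no potential
does worse. The argument of \cite{ACS,GT07,Tie} uses the integrability of
$\|(W_\pm-1)\e^{-itH_0}\varphi\|$ in $t$, which is not available for $\kappa\le2$. We rewrite the
sojourn times in terms of the wave equation instead. There we use the conformal multiplier of
Morawetz \cite{Mor}, a fractional version of it as in \cite{LS}, and the ghost weight of Alinhac
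\cite{Ali}. The way we combine these with local energy decay is inspired by \cite{DR}.

Slower decay than $|x|^{-2}$ has been treated before for balls, with smooth cutoffs or other
definitions of time delay, when the slowly decaying part of $V$ is differentiable
\cite{Jen83,MSA,Nak,Wan}. Those results are of a different kind and are not contained in ours. We
refer to \cite{Jen84} for Lavine's formula and to \cite{RT} for an abstract theory of time delay.

\section{Spatial regions and anisotropic dilations}\label{S-regions}

We write $Q$ and $P$ for the position and momentum operators, $\widehat f$ for the unitary Fourier
transform, and $\<\cdot\>:=(1+|\cdot|^2)^{1/2}$. Scalar products are antilinear in the first
argument. The space $\H^m_s$ has norm $\|\<P\>^m\<Q\>^sf\|$, with $\H^m:=\H^m_0$ and
$\H_s:=\H^0_s$. We put $\rho:=|x|$, $\omega:=x/\rho$ and $\partial_\rho:=\omega\cdot\nabla$. As in
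\cite{GT07}, let
$$
\ell_\Sigma(p):=\int_0^\infty\d\mu\,\one_\Sigma(\mu p),\qquad
R_\Sigma(p):=\lim_{\varepsilon\searrow0}\Big(\int_\varepsilon^\infty\frac{\d\mu}\mu\,
\one_\Sigma(\mu p)+\ln\varepsilon\Big),
$$
and $G_\Sigma:=\frac12(R_\Sigma+\check R_\Sigma)$, where $\check g(p):=g(-p)$.

\begin{Definition}
A function $\ell:\R^d\setminus\{0\}\to(0,\infty)$ is admissible if it is locally Lipschitz,
homogeneous of degree $-1$, and satisfies $\Delta\ell\le C\rho^{-3}$ in the sense of distributions
on $\R^d\setminus\{0\}$. We then set $\Sigma^\ell:=\{0\}\cup\{\ell>1\}$.
\end{Definition}

\begin{Assumption}\label{A-Sigma}
$\Sigma$ is a bounded open neighbourhood of $0$, and $\one_\Sigma=\sum_jc_j\one_{\Sigma^{\ell_j}}$
a.e.\ for finitely many $c_j\in\R$ and admissible $\ell_j$. Moreover $\ell_\Sigma$ is even.
\end{Assumption}

In this case $\sum_jc_j=1$, $\ell_\Sigma=\sum_jc_j\ell_j$ and $R_\Sigma=\sum_jc_j\ln\ell_j$ a.e. The
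evenness of $\ell_\Sigma$ is the symmetry condition of \cite{GT07,Tie}. It holds if
$\Sigma=-\Sigma$.

\begin{Remark}
The first part of Assumption \ref{A-Sigma} holds for every convex $\Sigma$, since $1/\ell_\Sigma$ is
then convex. It also holds if $\partial\Sigma$ is of class $C^2$ and transversal to the rays issued
from $0$, since $\partial\Sigma$ then consists of finitely many nested radial graphs. In \cite{Tie}
the regularity of $G_\Sigma$ is deduced from that of $\partial\Sigma$. This step needs some
transversality, because a tangent ray generally produces a square-root singularity of $G_\Sigma$. We
make no claim for general boundaries with tangent rays.
\end{Remark}

The next lemma is used both for $\tf_G$ and for the sojourn times.

\begin{Lemma}\label{L-elem}
\begin{enumerate}
\item[(a)] Let $\mathsf T$ be a real distribution with $\mathsf T\le h$, where
$0\le h\in L^1_{\rm loc}$. Then for all test functions $f,f'$
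$$
|\mathsf T(\overline ff')|^2\le\Big(2\int h|f|^2+\big|\mathsf T(|f|^2)\big|\Big)
\Big(2\int h|f'|^2+\big|\mathsf T(|f'|^2)\big|\Big).
$$
\item[(b)] Let $|\cdot|_0$, $|\cdot|_1$ be seminorms and $\bff$ a hermitian form such that
\begin{equation}\label{bilinear}
|\bff(f,f')|\le|f|_1|f'|_0+\big(|f|_0|f|_1|f'|_0|f'|_1\big)^{1/2}.
\end{equation}
Let $\frac12<s<1$. If $|f_j|_0,|f'_j|_0\le2^{-js}$ and $|f_j|_1,|f'_j|_1\le2^{j(1-s)}$ for $j\ge0$,
then $|\bff(f_j,f'_l)|\le2\cdot2^{-(s-1/2)\max(j,l)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Both $h$ and $h-\mathsf T$ are positive measures, so $|\mathsf T|\le2h-\mathsf T$. Apply the
Cauchy-Schwarz inequality to the latter measure.

(b) By symmetry we may take $j\le l$. Then \eqref{bilinear} gives the bound
$2^{j(1-s)-ls}+2^{(j+l)(1/2-s)}$.
\end{proof}

For $g$ locally Lipschitz on $\R^d\setminus\{0\}$, and $f,f'\in\H_1$ with Fourier supports in a
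fixed compact subset of $\R^d\setminus\{0\}$, set
$$
\tf_g(f,f'):=\tfrac12\<Qf,(\nabla g)(P)f'\>+\tfrac12\<(\nabla g)(P)f,Qf'\>,\qquad
\tf_g(f):=\tf_g(f,f).
$$

\begin{Lemma}\label{L-form}
Let $g=\ln\ell$ with $\ell$ admissible, and let $s>\frac12$. Then
$|\tf_g(f,f')|\le C\|f\|_{\H_s}\|f'\|_{\H_s}$.
\end{Lemma}

\begin{proof}
We may suppose $s<1$. One has
$\tf_g(f,f')=\<Qf,(\nabla g)(P)f'\>-\frac i2(\Delta g)(\overline{\widehat f}\,\widehat{f'})$ and
$\Delta g\le\ell^{-1}\Delta\ell\le C|p|^{-2}$. Since
$|(\Delta g)(|\widehat f|^2)|\le C\|f\|\|f\|_{\H_1}$, Lemma \ref{L-elem}.(a) gives \eqref{bilinear},
up to a constant, for the norms of $\H$ and $\H_1$. Let $\Omega_0:=\{\rho<1\}$ and
$\Omega_j:=\{2^{j-1}\le\rho<2^j\}$. Take $\theta\in C_0^\infty(0,\infty)$ such that $\theta(|P|)$
leaves $f$ and $f'$ fixed. Now apply Lemma \ref{L-elem}.(b) to the pieces
$\theta(|P|)\one_{\Omega_j}f$ and $\theta(|P|)\one_{\Omega_l}f'$, and sum.
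\end{proof}

We extend $\tf_g$ by continuity. By linearity this defines $\tf_{R_\Sigma}$,
$\tf_{\check R_\Sigma}$ and $\tf_{G_\Sigma}$ under Assumption \ref{A-Sigma}.

If $G_\Sigma\in C^4(\R^d\setminus\{0\})$, we set $F_\Sigma(p):=-p^2\nabla G_\Sigma(p)$ and
$$
D_\Sigma:=\tfrac12\big[F_\Sigma(P)\cdot Q+Q\cdot F_\Sigma(P)\big]
=Q\cdot F_\Sigma(P)-\tfrac i2(\dv F_\Sigma)(P).
$$
The field $F_\Sigma$ is Lipschitz, and $p\cdot F_\Sigma(p)=p^2$. So $D_\Sigma$ is bounded from
$\H^1$ to $\H_{-1}$ and from $\H^1_1$ to $\H$, and it is symmetric on $\H^1_1$. Direct calculations
give
\begin{equation}\label{Dsigma}
\e^{-itH_0}D_\Sigma\e^{itH_0}=D_\Sigma-2tH_0,\qquad
\tf_{G_\Sigma}(f)=-\big\<|P|^{-1}f,D_\Sigma|P|^{-1}f\big\>,
\end{equation}
the second one for $f$ as in the definition of $\tf_g$. For a ball, $D_\Sigma$ is the usual
generator of dilations.

\section{Propagation estimates}\label{S-estimates}

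The condition on the potential is that of \cite{Tie}, except for the value of $\kappa$.

\begin{Assumption}\label{A-V}
$V$ is a real function, and multiplication by $V$ is compact from $\H^2$ to $\H_\kappa$ for some
$\kappa>\kappa_d$.
\end{Assumption}

This holds if $|V(x)|\le C\<x\>^{-\kappa'}$ for some $\kappa'>\kappa_d$. Let $\D_s$ be the set of
$\varphi\in\H_s$ such that $\eta(H_0)\varphi=\varphi$ for some
$\eta\in C_0^\infty((0,\infty)\setminus\sigma_{\rm pp}(H))$.

We recall the stationary theory, which is valid for all $\kappa>1$ (see \cite{Agm} and
\cite[Chap.~XIV]{Hor}). Let
$$
\|f\|_B:=\sum_j2^{j/2}\|f\|_{L^2(\Omega_j)},\qquad\|f\|_{B^*}:=\sup_j2^{-j/2}\|f\|_{L^2(\Omega_j)},
$$
and let $B_2^*$ consist of the $f$ whose derivatives of order $\le2$ are in $B^*$. The operator
$\<x\>^\kappa V$ is bounded from $B_2^*$ to $B^*$. Hence $V\one_{\{\rho\ge R\}}:B_2^*\to B$ has norm
$O(R^{1-\kappa})$. We use the following facts.
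\begin{enumerate}
\item[(S1)] The operators $R_0^\pm(k):=(H_0-k^2/2\mp i0)^{-1}:B\to B_2^*$ and the traces
$B\ni f\mapsto\widehat f(k\,\cdot)\in L^2(\mathbb S^{d-1})$ are bounded, locally uniformly in $k>0$.
By duality,
$$
u^0_k[f](x):=(2\pi)^{-d/2}k^{d-1}\int_{\mathbb S^{d-1}}\d\xi\,\e^{ikx\cdot\xi}\widehat f(k\xi)
$$
satisfies $\int_K\d k\,\|u_k^0[f]\|_{B_2^*}^2\le C_K\|f\|^2$ for compact $K\subset(0,\infty)$.
\item[(S2)] The wave operators exist and are complete, and the positive eigenvalues of $H$ are
discrete in $(0,\infty)$. The operator $1+R_0^+(k)V$ is invertible in $B_2^*$ if and only if
$k^2/2\notin\sigma_{\rm pp}(H)$, and the inverse is locally uniformly bounded.
\item[(S3)] For $\varphi\in\D_0$ let $u_k:=(1+R_0^+(k)V)^{-1}u_k^0[\varphi]$. Then
$$
h(H)W_-\varphi=\int\d k\,h(k^2/2)u_k,\qquad
\widehat{S\varphi}(p)=\widehat\varphi(p)-\frac{2\pi i}{|p|}\widehat{Vu_{|p|}}(p)
$$
for each continuous function $h$.
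\end{enumerate}

Fix $\varphi\in\D_s$ with $s>\frac12$. Since $\kappa$ and $s$ may be decreased, we assume in the
proofs of Sections \ref{S-estimates}--\ref{S-lavine} that
$$
\tfrac12<s=2\kappa-2<1\quad\text{if }d\ge2,\qquad
\tfrac12<s<\kappa-\tfrac12<1\quad\text{if }d=1.
$$
We also fix $\sigma\in(\frac12,s)$. Choose a compact set $K\subset(0,\infty)$ on which
$k^2/2\notin\sigma_{\rm pp}(H)$, and smooth functions $\theta,\vartheta$ supported in $K$, such that
$\theta(|P|)\varphi=\varphi$ and $\vartheta=1$ near $\supp\theta$. Set
$$
V_n:=V\one_{\{\rho<4^n\}},\qquad\varphi_n:=\theta(|P|)\one_{\{\rho<2^n\}}\varphi,\qquad
V_\infty:=V,\qquad\varphi_\infty:=\varphi.
$$
The constants in $\lesssim$ never depend on $n$ or on the radii $r,R\ge1$. All we use about
$\varphi_n$ is that $\widehat\varphi_n$ is smooth, supported in $\{|p|\in\supp\theta\}$, and that
\begin{equation}\label{data}
\|\varphi_n-\varphi\|\lesssim2^{-ns},\qquad\|\varphi_n\|_{\H_1}\lesssim2^{n(1-s)},\qquad
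\|\varphi_n-\varphi\|_{\H_s}\to0.
\end{equation}
For $n\ge n_0$ large enough, the inverses of $1+R_0^+(k)V_n$ are bounded uniformly in $n$ and
$k\in K$. We consider only such $n$, and write $H_n$, $W_{n,-}$, $S_n$, $u_{n,k}$ for the objects
associated with $(V_n,\varphi_n)$. Put $\varepsilon_n:=2^{-ns}+4^{n(1-\kappa)}$, so that
$\varepsilon_n=2\cdot2^{-ns}$ if $d\ge2$. The identity
$$
u_{n,k}-u_{\infty,k}=(1+R_0^+V_n)^{-1}\big(u_k^0[\varphi_n-\varphi]+R_0^+(V-V_n)u_{\infty,k}\big)
$$
and (S1)--(S3) give
\begin{equation}\label{stationary}
\Big(\int\d k\,\|u_{n,k}-u_{\infty,k}\|_{B_2^*}^2\Big)^{1/2}+\|S_n\varphi_n-S\varphi\|
\lesssim\varepsilon_n.
\end{equation}

We now pass to the wave equation. With $\Box:=\partial_t^2-\Delta$, the function
$$
U_n(t):=\int\frac{\d k}k\,\e^{-itk}u_{n,k}=\e^{-it\sqrt{2H_n}}(2H_n)^{-1/2}W_{n,-}\varphi_n
$$
belongs to $C^\infty(\R;\H^2)$ and solves $\Box U_n+2V_nU_n=0$. We write $z:=(t,x)$,
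$\partial:=(\partial_t,\nabla)$, $y:=|t|-\rho$, and
\begin{equation}\label{ZY}
Y:=\nabla+\sgn(t)\,\omega\,\partial_t,\qquad Z:=t\nabla+x\partial_t=\sgn(t)(\rho Y+y\nabla).
\end{equation}
Let $\|\cdot\|_2$ be the norm of $L^2(\R^{1+d})$, and let
$$
\|\Phi\|_*:=\sup_{R\ge1}R^{-1/2}\|\<x/R\>^{-1}\Phi\|_2,\qquad
\|\Phi\|_\#:=\sup_{R\ge1}R^{-1/2}\|\<z/R\>^{-1}\Phi\|_2\le\|\Phi\|_*.
$$
Equivalent norms are obtained by replacing the weights by $\one_{\{\rho<R\}}$ and
$\one_{\{|z|<R\}}$. By Plancherel's theorem in $t$ and \eqref{stationary},
\begin{equation}\label{basic}
\|\Phi\|_*+\|\partial\Phi\|_*+\|\<x\>^\kappa V\Phi\|_*\lesssim
\begin{cases}1&\text{for }\Phi=U_n,\\ \varepsilon_n&\text{for }\Phi=U_n-U_\infty.\end{cases}
\end{equation}

The next two lemmas are proved in the appendix. A weight of order $N$ is a function $m>0$ on
$\R^{1+d}$ with $m(z+z')\le C\<z'\>^Nm(z)$. The constants in the first lemma depend on $m$ only
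through $C$ and $N$. In particular part (a) applies to the norms $\|\<y\>^a\cdot\|_*$ and
$\|\<y\>^a\cdot\|_\#$.

\begin{Lemma}\label{L-weights}
Let $m$ be a weight of order $N$.
\begin{enumerate}
\item[(a)] If $\Phi$ has time frequencies in $K$, then $\|m\partial_t\Phi\|_2$ and $\|m\Phi\|_2$ are
comparable. Moreover $\|m\partial U_n\|_2+\|m\<x\>^\kappa VU_n\|_2\lesssim\|mU_n\|_2$.
\item[(b)] If $N<2$ and $a\in C_0^2(\R^d)$, then $\|ma(P)\Phi\|_2\lesssim\|m\Phi\|_2$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{L-finite}
Let $n<\infty$. Then $k\mapsto V_nu_{n,k}\in\H$ is smooth with compact support, and $S_n\varphi_n$
is a Schwartz function. Put $\varphi_n^-:=\varphi_n$, $\varphi_n^+:=S_n\varphi_n$ and
$U_n^\pm(t):=\e^{-it|P|}|P|^{-1}\varphi_n^\pm$. Then for each $N$ and $\pm t\ge0$
$$
\|(U_n-U_n^\pm)(t)\|_{\H_N}+\|\partial(U_n-U_n^\pm)(t)\|_{\H_N}\le C_{n,N}\<t\>^{-N}.
$$
\end{Lemma}

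The free waves are described by the method of stationary phase. If
$\widehat f\in C_0^\infty(\R^d\setminus\{0\})$ and $\pm t\ge1$, then $\e^{-it|P|}f$ is $O(|t|^{-N})$
for $\rho\le|t|/2$, and for $\rho\ge|t|/2$ one has
\begin{equation}\label{radiation}
(\e^{-it|P|}f)(\rho\omega)=\rho^{\frac{1-d}2}\Big[c_\pm\int_0^\infty\d k\,\e^{\mp iky}
k^{\frac{d-1}2}\widehat f(\pm k\omega)+O\big(|t|^{-1}\<y\>^{-N}\big)\Big],
\end{equation}
with $|c_\pm|=(2\pi)^{-1/2}$. In particular
$$
M_n:=\|\<y\>^\sigma U_n\|_*
$$
is finite for $n<\infty$. Our aim is to bound $M_n$ uniformly. The first step uses (S2) to control
the interior of the light cone.

\begin{Lemma}\label{L-local}
If $\sigma<\sigma'<1$, then $M_n\lesssim1+\|\<y\>^{\sigma'}U_n\|_\#$.
\end{Lemma}

\begin{proof}
In the region $|t|\le\max(1,4\rho)$ the weights defining $\|\cdot\|_*$ and $\|\cdot\|_\#$ are
comparable. The rest of space-time is covered by the sets $\{\zeta_j=1\}$, $j\ge0$, where
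$\zeta_j(z):=\zeta(2^{-j}z)$ and $\zeta\in C_0^\infty(\{|t|>2\rho\})$ equals $1$ on
$\{1\le|t|\le2,\ 4\rho\le|t|\}$. On $\supp\zeta_j$ both $|y|$ and $|z|$ are comparable to $2^j$. So
$\Phi_j:=(\Box+2V_n)(\zeta_jU_n)=[\Box,\zeta_j]U_n$ satisfies, by Lemma \ref{L-weights},
$$
\|\Phi_j\|_2\lesssim2^{-j(1/2+\sigma')}\|\<y\>^{\sigma'}U_n\|_\#.
$$
If $f\in\H^2$ has compact support, then $(1+R_0^+V_n)f=R_0^+(H_n-k^2/2)f$. Hence
$\|f\|_{B^*}\lesssim\|(H_n-k^2/2)f\|_B$ for $k\in K$. We apply this to the Fourier transform in $t$
of $\zeta_jU_n$. As $\Phi_j$ is supported in $\rho\lesssim2^j$, we get
$\|\vartheta(i\partial_t)\zeta_jU_n\|_*\lesssim2^{j/2}\|\Phi_j\|_2$. The remainder
$(1-\vartheta(i\partial_t))\zeta_jU_n=[\zeta_j,\vartheta(i\partial_t)]U_n$ has norm
$\lesssim2^{-j}\|U_n\|_*$. It remains to multiply by $2^{j\sigma}$ and to sum over $j$.
\end{proof}

We shall use three conservation laws of the form
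\begin{equation}\label{law}
\partial_t(e_++e_-)+\dv\Pi=J,\qquad\omega\cdot\Pi=e_--e_+,\qquad e_\pm\ge0.
\end{equation}
Put $\E(t):=\int\d x\,(e_++e_-)$, and let $e_{\rm out}:=e_\pm$ for $\pm t>0$. For $R\ge1$ let
$$
w(\xi):=\<\xi\>^{-2\sigma}+R^{-1}\<\xi/R\>^{-2},\qquad
\mu(t,x):=1+\int_{t-\rho}^\infty w+\int_{t+\rho}^\infty w.
$$
Then $1\le\mu\lesssim1$ and $|\partial_t\mu|\lesssim\<y\>^{-1}$. Multiplying \eqref{law} by $\mu$
and integrating produces the positive term $2\iint[w(t-\rho)e_++w(t+\rho)e_-]$. Thus
\begin{equation}\label{ghost}
\E(+\infty)+\iint\<y\>^{-2\sigma}e_{\rm out}+\frac1R\iint_{|z|<R}(e_++e_-)
\lesssim\E(-\infty)+\Big|\iint\mu J\Big|.
\end{equation}
We apply this only for finite $n$. Then $J$ is integrable, Lemma \ref{L-finite} justifies the
integrations by parts, and $\E(\pm\infty)$ are the conserved energies of the free waves.

\begin{Proposition}\label{P-main}
For $n<\infty$ one has $M_n\lesssim1$, and
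\begin{align}
\|S_n\varphi_n\|_{\H_1}+\|ZU_n\|_\#&\lesssim2^{n(1-s)}&&\text{if }d\ge2,\label{main2}\\
\|S_n\varphi_n\|_{\H_s}+\|\<y\>^{-\sigma}\<z\>^sYU_n\|_2&\lesssim1&&\text{if }d=1.\label{main1}
\end{align}
\end{Proposition}

\begin{proof}
(i) Write $U=U_n$. If $d\ge2$, let $\beta:=1$, $N_n:=2^{n(1-s)}$, $h(y):=y^2$,
$\nabla^\perp:=\nabla-\omega\partial_\rho$, and
\begin{align*}
X&:=(t^2+\rho^2)\partial_t+2tx\cdot\nabla+(d-1)t,\\
A_\pm&:=(t\pm\rho)(\partial_t\pm\partial_\rho)U+(d-1)U,\qquad
e_\pm:=|A_\pm|^2+(t\mp\rho)^2|\nabla^\perp U|^2,\\
\Pi&:=-4\re(\overline{XU}\,\nabla U)-4tx\big(|\partial_tU|^2-|\nabla U|^2\big)
-2(d-1)x\,\partial_t|U|^2.
\end{align*}
If $d=1$, let $\beta:=s$, $N_n:=1$, $h(y):=\<y\>^{2s}$, and
$$
X:=\tfrac12\sum_\pm\<t\pm\rho\>^{2s}(\partial_t\pm\partial_\rho),\qquad
e_\pm:=\<t\pm\rho\>^{2s}|(\partial_t\pm\partial_\rho)U|^2,\qquad\Pi:=\omega(e_--e_+).
$$
In both cases a direct calculation gives \eqref{law} with
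$$
J=4\re(\overline{\Box U}\,XU)=-8V_n\re(\overline U\,XU).
$$
For $d\ge2$ this is Morawetz's identity. Evaluating the free energies at $t=0$, where
$\partial_tU_n^\pm=-i\varphi_n^\pm$, we find
$$
\E(+\infty)\ge2\||Q|^\beta S_n\varphi_n\|^2,\qquad
\E(-\infty)\lesssim\|\varphi_n\|_{\H_\beta}^2\lesssim N_n^2.
$$

(ii) For $t\ge0$ one has
$$
XU-h(y)\partial_tU=\begin{cases}
\frac{2t\rho}{t+\rho}A_++(d-1)\frac{ty}{t+\rho}U&\text{if }d\ge2,\\[2pt]
\frac12\big(\<t+\rho\>^{2s}-\<t-\rho\>^{2s}\big)(\partial_t+\partial_\rho)U&\text{if }d=1.
\end{cases}
$$
The case $t\le0$ follows by time reversal. Hence
$$
|XU-h(y)\partial_tU|\lesssim\rho^\beta\sqrt{e_{\rm out}}+\<y\>|U|.
$$
The contribution of $h(y)\partial_tU$ to $\iint\mu J$ is $4\iint\partial_t(\mu h)V_n|U|^2$, and
$|\partial_t(\mu h)|\lesssim\<y\>$. Therefore
$$
\Big|\iint\mu J\Big|\lesssim\iint\<y\>|V||U|^2
+\|\<y\>^\sigma\rho^\beta V_nU\|_2\,\|\<y\>^{-\sigma}\sqrt{e_{\rm out}}\|_2.
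$$
By Lemma \ref{L-weights}, $\|\<y\>^\sigma VU\|_{L^2(\R\times\Omega_j)}\lesssim2^{j(1/2-\kappa)}M_n$.
So the first term is $\lesssim M_n^2$, and
$$
\|\<y\>^\sigma\rho^\beta V_nU\|_2^2\lesssim M_n^2\sum_{j\le2n}2^{j(2\beta+1-2\kappa)}
\lesssim N_n^2M_n^2.
$$
For $d\ge2$ we have used $3-2\kappa=1-s$. We insert this in \eqref{ghost}, absorb the term
containing $e_{\rm out}$, and take the supremum over $R$. The result is
\begin{equation}\label{conformal}
\|S_n\varphi_n\|_{\H_\beta}+\|\<y\>^{-\sigma}\sqrt{e_{\rm out}}\|_2+\|\sqrt{e_++e_-}\|_\#
\lesssim N_n(1+M_n).
\end{equation}

(iii) Since $|t\pm\rho|\ge|y|$, one has $|y|^\beta|\partial_tU|\lesssim\sqrt{e_++e_-}+|U|$. With
Lemma \ref{L-weights}.(a) this gives $\|\<y\>^\beta U_n\|_\#\lesssim N_n(1+M_n)$. Let
$\sigma<\sigma'<s$ and $\overline M_n:=1+\max_{j\le n}M_j$. If $d=1$, H\"older's inequality yields
$\|\<y\>^{\sigma'}U_n\|_\#\lesssim\overline M_n^{\,\sigma'/s}$. If $d\ge2$, H\"older's inequality
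and \eqref{basic} yield for $n_0<j\le n$
$$
\|\<y\>^{\sigma'}(U_j-U_{j-1})\|_\#\lesssim2^{-js(1-\sigma')}\big(2^{j(1-s)}\overline M_n\big)^{\sigma'}
=2^{j(\sigma'-s)}\overline M_n^{\,\sigma'}.
$$
This is summable in $j$, so the same bound holds. By Lemma \ref{L-local} we conclude that
$\overline M_n\lesssim\overline M_n^{\,\sigma'/s}$. Since $\overline M_n$ is finite and $\sigma'<s$,
it follows that $M_n\lesssim1$.

Now \eqref{main2} and \eqref{main1} follow from \eqref{conformal}. Indeed
$ZU=\frac12(A_+-A_-)\omega+t\nabla^\perp U$ if $d\ge2$, and
$\<z\>^s|YU|\le\sqrt{e_{\rm out}}$ if $d=1$.
\end{proof}

Interpolating \eqref{stationary} with \eqref{main2} or \eqref{main1}, we obtain
\begin{equation}\label{mapping}
S_n\varphi_n\to S\varphi\quad\text{in }\H_{s'}\text{ for each }s'<s.
\end{equation}
In particular $S\varphi\in\D_{s'}$ for some $s'>\frac12$.

\section{Symmetrised time delay}\label{S-delay}

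We first expand the sojourn time itself. No symmetry of the region is needed here.

\begin{Proposition}\label{P-sojourn}
Let $\Sigma=\Sigma^\ell$ with $\ell$ admissible, and let $g:=\ln\ell$. Let $V$ satisfy Assumption
\ref{A-V}, and let $\varphi\in\D_s$ with $s>\frac12$. Then, as $r\to\infty$,
$$
T_r(\varphi)=r\<S\varphi,\ell(P)S\varphi\>+r\<\varphi,\ell(-P)\varphi\>
+\tf_g(S\varphi)-\tf_{\check g}(\varphi)+o(1).
$$
\end{Proposition}

\begin{proof}
(i) Let $q_n:=-\im(\overline{U_n}\partial_tU_n)$. By Plancherel's theorem, the sojourn time for
$(V_n,\varphi_n)$ is
\begin{equation}\label{sojourn}
T_{n,r}=2\pi\int\frac{\d k}k\,\|u_{n,k}\|_{L^2(\Sigma_r)}^2=\iint_{\R\times\Sigma_r}q_n.
\end{equation}
Set $\delta_{n,r}:=T_{n,r}-r\sum_\pm\<\varphi_n^\pm,\ell(\pm P)\varphi_n^\pm\>$, also for
$n=\infty$. For fixed $r$, \eqref{stationary} shows that $\delta_{n,r}\to\delta_{\infty,r}$.

Let $\phi_r:=\min(1,r\ell)$ and $b_r:=\nabla\phi_r$. Then $b_r$ vanishes on $\Sigma_r$, and
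\begin{equation}\label{br}
\phi_r+x\cdot b_r=\one_{\Sigma_r},\qquad|b_r|\lesssim r(r+\rho)^{-2},\qquad
\Delta\phi_r\le Cr(r+\rho)^{-3}.
\end{equation}
The last bound follows from the admissibility of $\ell$ and Kato's inequality. Let $n<\infty$. Since
$V_n$ is real, $\partial_tq_n+\dv\im(\overline{U_n}\nabla U_n)=0$. Hence
$$
\frac\d{\d t}\int\d x\,t\phi_rq_n=\int\d x\,\big[\one_{\Sigma_r}q_n+b_r\cdot\im(\overline{U_n}ZU_n)\big].
$$
As $|t|\phi_r(x)=\min\{|t|,r\ell(x/|t|)\}$, Lemma \ref{L-finite} and \eqref{radiation} show that
$\int\d x\,|t|\phi_rq_n$ tends to $r\<\varphi_n^\pm,\ell(\pm P)\varphi_n^\pm\>$ as $t\to\pm\infty$.
We obtain the exact formula
\begin{equation}\label{exact}
\delta_{n,r}=-\iint b_r\cdot\im(\overline{U_n}ZU_n).
\end{equation}

(ii) Keep $n<\infty$ fixed and let $r\to\infty$. By Lemma \ref{L-finite} we may replace $U_n$ by
$U_n^\pm$ for $\pm t>0$, with an error $O(r^{-1})$. One has
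$ZU_n^\pm=-i\e^{-it|P|}Q\varphi_n^\pm$ and
$$
b_r(\rho\omega)=r\rho^{-2}\one_{\{\rho>r\ell(\omega)\}}\nabla\ell(\omega),\qquad
\int_0^\infty\d\rho\,b_r(\rho\omega)=\nabla g(\omega).
$$
We insert \eqref{radiation}, whose remainders contribute $o(1)$, and integrate first in $t$ by
Plancherel's theorem. The half-space $\pm t>0$ then contributes
$\re\<(\nabla g)(\pm P)\varphi_n^\pm,Q\varphi_n^\pm\>$ to the limit. Thus
$$
\lim_{r\to\infty}\delta_{n,r}=\tf_g(S_n\varphi_n)-\tf_{\check g}(\varphi_n).
$$
By \eqref{mapping} and Lemma \ref{L-form}, the right-hand side tends to
$\tf_g(S\varphi)-\tf_{\check g}(\varphi)$ as $n\to\infty$. So it is enough to prove that
\begin{equation}\label{uniform}
\lim_{n\to\infty}\limsup_{r\to\infty}\sup_{n\le n'<\infty}|\delta_{n',r}-\delta_{n,r}|=0.
\end{equation}

(iii) Let $d\ge2$. Take $\zeta(z):=\zeta_0(\rho/|t|)$, where $0\le\zeta_0\in C_0^\infty(\frac14,4)$
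equals $1$ on $[\frac12,2]$. On the support of $(1-\zeta)b_r$ one has $|y|\gtrsim|z|\gtrsim r$, and
so $|ZU_n|\lesssim|y||\partial U_n|$. This part of \eqref{exact} is therefore
$\lesssim r^{1-2\sigma}M_n^2\lesssim r^{1-2\sigma}$. The other part is $-\bff_r(U_n,U_n)$, where
$$
\bff_r(\Phi,\Psi):=\frac1{2i}\iint\zeta b_r\cdot\big(\overline\Phi Z\Psi-\overline{Z\Phi}\,\Psi\big)
=\frac1{2i}\iint\zeta b_r\cdot\big(Z(\overline\Phi\Psi)-2\overline{Z\Phi}\,\Psi\big).
$$
Put $h_r:=r^{-1}\<z/r\>^{-2}$, $|\Phi|_0:=\|h_r^{1/2}\Phi\|_2$ and $|\Phi|_1:=|\Phi|_0+|Z\Phi|_0$.
We claim that $\bff_r$ satisfies \eqref{bilinear}, up to a constant independent of $r$.

By truncation and mollification it suffices to consider test functions. By \eqref{br},
$(\zeta+|Z\zeta|)|b_r|\lesssim h_r$, and the distributions
$\mathsf T_\pm:=\one_{\{\pm t>0\}}|t|\zeta\Delta\phi_r$ satisfy $\mathsf T_\pm\le Ch_r$. For a test
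function $f$, an integration by parts gives
$$
\iint_{\pm t>0}\zeta b_r\cdot Zf=-\iint_{\pm t>0}(b_r\cdot Z\zeta)f\mp\mathsf T_\pm(f).
$$
The choice $f=|\Phi|^2$ shows that $|\mathsf T_\pm(|\Phi|^2)|\lesssim|\Phi|_0|\Phi|_1$. The choice
$f=\overline\Phi\Psi$ and Lemma \ref{L-elem}.(a) then prove the claim.

Now $|\cdot|_0\le\|\cdot\|_\#$. By \eqref{basic} and \eqref{main2}, the functions $f_{n_0}:=U_{n_0}$
and $f_j:=U_j-U_{j-1}$, $j>n_0$, satisfy $|f_j|_0\lesssim2^{-js}$ and $|f_j|_1\lesssim2^{j(1-s)}$.
Lemma \ref{L-elem}.(b) gives
$$
|\bff_r(U_{n'},U_{n'})-\bff_r(U_n,U_n)|\lesssim\sum_{l>n}l\,2^{-(s-1/2)l}
$$
uniformly in $r$ and $n'\ge n$. This proves \eqref{uniform}.

(iv) Let $d=1$. We decompose $Z$ in \eqref{exact} as in \eqref{ZY}. By \eqref{main1}, the part
containing $\rho Y$ is $\lesssim\|\<y\>^\sigma\rho^{1-s}b_rU_n\|_2\lesssim r^{1/2-s}$. The part
containing $y\nabla$ is a quadratic form which is bounded, uniformly in $r$, in the norm
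$\|\<y\>^{1/2}\Phi\|_*+\|\<y\>^{1/2}\partial\Phi\|_*$. The sequence $U_n$ is Cauchy in this norm, by
\eqref{basic}, the bound on $M_n$ and H\"older's inequality. So \eqref{uniform} holds again.
\end{proof}

\begin{Theorem}\label{T-delay}
Let $\Sigma$ satisfy Assumption \ref{A-Sigma} and $V$ satisfy Assumption \ref{A-V}. Let
$\varphi\in\D_s$ with $s>\frac12$. Then $S\varphi\in\D_{s'}$ for some $s'>\frac12$, and
$$
\lim_{r\to\infty}\tau_r(\varphi)=\tf_{G_\Sigma}(S\varphi)-\tf_{G_\Sigma}(\varphi).
$$
If $\Sigma$ is a ball centred at $0$, then $\tau_r^{\rm in}(\varphi)$ has the same limit.
\end{Theorem}

\begin{proof}
The first claim is \eqref{mapping}. By linearity, Proposition \ref{P-sojourn} holds for $\Sigma$
with $\ell_\Sigma$ and $R_\Sigma$ in place of $\ell$ and $g$. Applied with $V=0$ it gives, for
$f=\varphi$ and for $f=S\varphi$,
\begin{equation}\label{free}
T_r^0(f)=2r\<f,\ell_\Sigma(P)f\>+\tf_{R_\Sigma}(f)-\tf_{\check R_\Sigma}(f)+o(1).
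\end{equation}
The terms of order $r$ cancel in $\tau_r(\varphi)$, and the other terms add up to the stated limit.
For a ball, $R_\Sigma$ is even and $\ell_\Sigma(P)$ commutes with $S$. Hence
$T_r^0(S\varphi)-T_r^0(\varphi)\to0$.
\end{proof}

By \eqref{Dsigma}, the limit agrees with that of \cite[Thm.~3.5]{Tie} when both theorems apply.

\begin{Example}
The cube $\Sigma=(-1,1)^d$ satisfies Assumption \ref{A-Sigma}, with
$G_\Sigma(p)=-\ln\max_j|p_j|$. In the sector where $|p_j|$ is largest, the symbol of
$\tf_{G_\Sigma}$ is $-x_j/p_j$. This is the time at which a free classical particle crosses the
hyperplane $x_j=0$.
\end{Example}

\section{Anisotropic Lavine's formula}\label{S-lavine}

In this section $G_\Sigma\in C^4(\R^d\setminus\{0\})$. If $V'$ is the product of $V$ with a
characteristic function and $f\in\H^2$, we give $\<f,(2V'-i[V',D_\Sigma])f\>$ the meaning
$$
\vf_{V'}(f):=2\<f,V'f\>+2\im\<V'f,D_\Sigma f\>.
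$$
This is well defined, since $V'f\in\H_1$ and $D_\Sigma f\in\H_{-1}$. We fix $\alpha$ with
$\frac12<\alpha<\kappa-\frac12$. If $d\ge2$ we also require $\alpha>2-\kappa$, which is possible
because $\kappa>\frac54$. The weight $m:=\<y\>^{-\sigma}\<x\>^{-\alpha}$ has order
$\sigma+\alpha<2$.

\begin{Lemma}\label{L-virial}
For $n<\infty$ one has
\begin{enumerate}
\item[(a)] $\|mZU_n\|_2\lesssim1$,
\item[(b)] $\|m(D_\Sigma-it\partial_t)U_n\|_2\lesssim1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $1-\sigma<\sigma$ and $\alpha>\frac12$, the bound on $M_n$ gives
\begin{equation}\label{ypart}
\|m\<y\>\partial U_n\|_2\lesssim1.
\end{equation}
For $d=1$ the claim follows from \eqref{ZY}, \eqref{ypart} and \eqref{main1}.

Let $d\ge2$ and $n_0\le j\le n$. The difference $\Phi:=U_n-U_j$ satisfies \eqref{law} with
$e_\pm=|\nabla\Phi\pm\omega\partial_t\Phi|^2$, $\Pi=-4\re(\overline{\partial_t\Phi}\,\nabla\Phi)$ and
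$J=4\re(\overline{\Box\Phi}\,\partial_t\Phi)$. Here $\Box\Phi=-2V_j\Phi-2(V_n-V_j)U_n$. Summing over
the sets $\Omega_l$ and using \eqref{basic}, we get $\iint|J|\lesssim\varepsilon_j^2$. Also
$\E(-\infty)=4\|\varphi_n-\varphi_j\|^2$. So \eqref{ghost} gives
$$
\|\<y\>^{-\sigma}Y(U_n-U_j)\|_2\lesssim2^{-js}.
$$
Now let $j\ge n_0$ be arbitrary, $R:=4^j$ and $l:=\min(j,n)$. In the region $\rho\le R$, $|t|\le4R$
we write $U_n=U_l+(U_n-U_l)$. We use \eqref{main2} for the first term, and \eqref{ZY} and the last
estimate for the second one. In the region $\rho\le R$, $|t|\ge4R$ we use
$|ZU_n|\lesssim|y||\partial U_n|$. Altogether
$$
\|\one_{\{\rho\le R\}}\<y\>^{-\sigma}ZU_n\|_2\lesssim R^{1/2}2^{j(1-s)}+R\,2^{-js}+R^{1/2}
\lesssim R^{2-\kappa}.
$$
Since $\alpha>2-\kappa$, the claim follows by summing over $j$.

(b) Write $U=U_n$ and $U^\flat:=(1-\vartheta(|P|))U$. For $k\in\supp\theta$ one has
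\begin{equation}\label{flat}
(1-\vartheta(|P|))u_{n,k}=-(1-\vartheta(|P|))(H_0-k^2/2)^{-1}V_nu_{n,k}.
\end{equation}
The multiplier on the right has a smooth symbol of order $-2$, and $\kappa>1$. So $U^\flat$ and
$\partial_tU^\flat$ are bounded in $L^2(\R;\H^2_{1/2})$. The operator $F_\Sigma(P)\<P\>^{-2}$ has a
bounded Lipschitz symbol, and is thus bounded in $\H_{1/2}$. As $1-\alpha<\frac12$, we get
$\|mD_\Sigma U^\flat\|_2\lesssim1$ and $\|m\rho\,\partial_tU^\flat\|_2\lesssim1$. By \eqref{ypart}
and Lemma \ref{L-weights}.(b), also $\|m\<y\>\partial_tU^\flat\|_2\lesssim1$. Since
$|t|\le|y|+\rho$, this proves the estimate for $U^\flat$.

Let $a(p):=-\vartheta(|p|)\nabla G_\Sigma(p)$, so that $p\cdot a(p)=\vartheta(|p|)$. Then
$D_\Sigma\vartheta(|P|)=a(P)\cdot QP^2+c(P)$ with $c\in C_0^2(\R^d)$. Moreover
$P^2U=-\partial_t^2U-2V_nU$ and $it\partial_t\vartheta(|P|)U=a(P)\cdot t\nabla\partial_tU$. Hence
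$$
(D_\Sigma-it\partial_t)\vartheta(|P|)U=-a(P)\cdot\big(\partial_tZU-\nabla U+2xV_nU\big)+c(P)U.
$$
The function $ZU$ has time frequencies in $K$. So point (a) and Lemma \ref{L-weights} give the
required bound.
\end{proof}

\begin{Theorem}\label{T-lavine}
Let $\Sigma$ satisfy Assumption \ref{A-Sigma}, with $G_\Sigma\in C^4(\R^d\setminus\{0\})$. Let $V$
satisfy Assumption \ref{A-V}, and let $\varphi\in\D_s$ with $s>\frac12$. Put
$u(t):=\e^{-itH}W_-(2H_0)^{-1/2}\varphi$ and $V^R:=V\one_{\{\rho<R\}}$. Then there is $\delta>0$ such
that, for $R\ge1$,
$$
\lim_{r\to\infty}\tau_r(\varphi)=\int_\R\d t\,\vf_{V^R}(u(t))+O(R^{-\delta}).
$$
The integral converges absolutely for each $R$.
\end{Theorem}

\begin{proof}
(i) Let $u_n(t):=\e^{-itH_n}W_{n,-}|P|^{-1}\varphi_n$. For compactly supported $V'$ put
$I_n(V'):=\int_\R\d t\,\vf_{V'}(u_n(t))$. The operator $D_\Sigma\vartheta(|P|)$ is bounded from
$\H_{-\alpha}$ to $\H_{-1-\alpha}$. Together with \eqref{flat} and \eqref{stationary}, this shows
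that $D_\Sigma u_{n,k}\to D_\Sigma u_{\infty,k}$ in $L^2(\d k;\H_{-1-\alpha})$. By Plancherel's
theorem the integrals $I_n(V')$ converge absolutely, and
\begin{equation}\label{In}
I_n(V')=2\pi\int\frac{\d k}{k^3}\,\vf_{V'}(u_{n,k}),\qquad
\lim_{n\to\infty}I_n(V^R)=I_\infty(V^R).
\end{equation}

(ii) Let $n<\infty$ and $\psi(t):=\e^{itH_0}u_n(t)$. Then $\psi'=-i\e^{itH_0}V_nu_n$, and by Lemma
\ref{L-finite} $V_nu_n$ is a Schwartz function of $t$ with values in $\H_1$. We integrate by parts
in Duhamel's formula, using $\e^{itH_0}=(H_0+1)^{-1}(1-i\partial_t)\e^{itH_0}$. The operator
$\e^{itH_0}(H_0+1)^{-1}:\H_1\to\H^1_1$ has norm $O(\<t\>)$. So $\psi$ is continuous in $\H^1_1$, and
tends in this space to $|P|^{-1}\varphi_n^\pm$ as $t\to\pm\infty$. By \eqref{Dsigma},
$$
\frac\d{\d t}\<\psi,D_\Sigma\psi\>=-2\im\<V_nu_n,(D_\Sigma-2tH_0)u_n\>.
$$
Also $\frac\d{\d t}\<u_n,V_nu_n\>=2\im\<V_nu_n,H_0u_n\>$. Hence
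$$
\frac\d{\d t}\big[\<\psi,D_\Sigma\psi\>-2t\<u_n,V_nu_n\>\big]=-\vf_{V_n}(u_n).
$$
Integrating and using \eqref{Dsigma} again, we get
$I_n(V_n)=\tf_{G_\Sigma}(S_n\varphi_n)-\tf_{G_\Sigma}(\varphi_n)$. By \eqref{mapping} and Theorem
\ref{T-delay}, this tends to $\lim_r\tau_r(\varphi)$ as $n\to\infty$.

(iii) Let $R\le4^n<\infty$ and $V':=V_n-V^R$. Let $U:=\int\d k\,k^{-3/2}\e^{-itk}u_{n,k}$. This is
the wave $U_n$ associated with the data $|P|^{-1/2}\varphi_n$. These data also satisfy \eqref{data},
so all our estimates apply to $U$. By \eqref{In}, $I_n(V')=\int\d t\,\vf_{V'}(U(t))$. Since
$2\im\<V'U,it\partial_tU\>=t\frac\d{\d t}\<U,V'U\>$, an integration by parts gives
$$
I_n(V')=\iint V'\big[|U|^2+2\im\big(\overline U(D_\Sigma-it\partial_t)U\big)\big].
$$
By Lemma \ref{L-virial}.(b) and the bound on $M_n$,
$$
|I_n(V_n)-I_n(V^R)|\lesssim R^{1-\kappa}+\|\one_{\{\rho\ge R\}}m^{-1}VU\|_2
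\lesssim R^{1-\kappa}+R^{\alpha+1/2-\kappa}.
$$
Both exponents are negative. The claim follows by letting $n\to\infty$.
\end{proof}

\begin{Remark}
Suppose that Assumption \ref{A-V} holds with some $\kappa>2$. Then, for $\alpha'>\frac12$ close to
$\frac12$, one has $Vu\in L^2(\R;\H_{1+\alpha'})$ and $D_\Sigma u\in L^2(\R;\H_{-1-\alpha'})$. The
cutoff can be removed by dominated convergence, and
$$
\lim_{r\to\infty}\tau_r(\varphi)=\int_\R\d t\,\big\<u(t),\big(2V-i[V,D_\Sigma]\big)u(t)\big\>
$$
with an absolutely convergent integral. This identity is derived formally in \cite[Rem.~4.7]{Tie}.
\end{Remark}

\section{Optimality of the decay}\label{S-sharp}

In this section $d\ge2$, $\Sigma$ satisfies Assumption \ref{A-Sigma}, and $\varphi\ne0$ is a fixed
state with $\widehat\varphi\in C_0^\infty(\{p_1>0\})$. We write $\tau_r[V]$ for its symmetrised time
delay in the potential $V$. Let $I\subset(0,\infty)$ be a compact interval containing $p^2/2$ in its
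interior for all $p\in\supp\widehat\varphi$.

The norm $[V]:=\sum_j2^j\|V\|_{L^\infty(\Omega_j)}$ dominates that of $V:B^*\to B$. If $[V]$ is
small, the Neumann series for $u_k$ converges. Then $H$ has no eigenvalue in $I$, and
$\varphi\in\D_s$ for all $s$. By (S3) and \eqref{sojourn}, $\tau_r[V]$ is a sum of $j$-linear forms
in $V$ of norms at most $C^jr$. Let $\tau_r^{(2)}[V]$ be the quadratic term. For $[V]$ and $[V']$
small and $r\ge1$, we deduce that
\begin{gather}
|\tau_r[V+V']-\tau_r[V]|\lesssim r[V'],\label{lip}\\
\big|\tfrac12\tau_r[V+V']+\tfrac12\tau_r[V-V']-\tau_r[V]-\tau_r^{(2)}[V']\big|
\lesssim r[V']^2\big([V]+[V']\big).\label{second}
\end{gather}
Fix $0\le\chi\in C_0^\infty(\{x_1<0\})$ equal to $1$ on $-\supp\widehat\varphi$. For
$0<\varepsilon\le1$ and large $\Lambda$ we consider the grating
$$
V_\Lambda(x):=\Lambda^{-1}\chi(x/\Lambda)\cos(Lx_2/x_1),\qquad L:=\varepsilon\sqrt\Lambda.
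$$
It satisfies $[V_\Lambda]\lesssim1$.

\begin{Lemma}\label{L-grating}
There are $\varepsilon,c_1,c_2>0$ such that $\tau_r^{(2)}[V_\Lambda]\le-c_2r$ for $r=c_1L$ and all
large $\Lambda$.
\end{Lemma}

\begin{proof}
The constants below do not depend on $\varepsilon$, provided that $\Lambda$ is large enough in terms
of $\varepsilon$.

(i) We construct an eikonal approximation. Let
$$
\Theta(t,p):=\int_{-\infty}^t\d t'\,V_\Lambda(t'p)
=\cos(Lp_2/p_1)\int_{-\infty}^{t/\Lambda}\d\mu\,\chi(\mu p).
$$
For $j=0,1,2$ put $f_j(t):=\frac1{j!}(-i\Theta(t,P))^j\varphi$ and
$\widetilde u_j(t):=\e^{-itH_0}f_j(t)$. For $j=1,2$ one has
$(i\partial_t-H_0)\widetilde u_j=V_\Lambda\widetilde u_{j-1}-\Phi_j$, with
$$
\Phi_j(t):=\e^{-itH_0}\big[\e^{itH_0}V_\Lambda\e^{-itH_0}-V_\Lambda(tP)\big]f_{j-1}(t).
$$
Choose $0<\mu_1<\mu_2$ such that $|x-\mu p|\gtrsim1+|\mu|$ whenever $x\in\supp\chi$,
$p\in\supp\widehat\varphi$ and $\mu\notin[-\mu_2,-\mu_1]$.

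Suppose first that $t/\Lambda\notin[-\mu_2,-\mu_1]$. Then $\Phi_j=V_\Lambda\widetilde u_{j-1}$. Each
integration by parts in $p$ gains a factor $L/(\Lambda+|t|)$, so
$\|\Phi_j(t)\|=O((\Lambda+|t|)^{-N})$ for all $N$. For the other values of $t$ we use the identity
$$
\e^{itH_0}V_\Lambda\e^{-itH_0}=\e^{-iQ^2/2t}V_\Lambda(tP)\e^{iQ^2/2t}.
$$
It gives
$$
\|\Phi_j(t)\|\le\frac1{2|t|}\big(\|V_\Lambda\|_\infty\|Q^2f_{j-1}\|+\|Q^2V_\Lambda(tP)f_{j-1}\|\big)
\lesssim L^2\Lambda^{-2}.
$$
Therefore $\|\Phi_j\|_{L^1(\R;\H)}\lesssim\varepsilon^2$.

(ii) Let $u_j(t)$ and $s_j$ be the terms of order $j$ in the Born series of $\e^{-itH}W_-\varphi$ and
$S\varphi$ for the potential $V_\Lambda$. Let $\mathsf P:=\one_I(i\partial_t)$, and let
$$
\mathcal G\Phi:=-i\,\mathsf P\int_{-\infty}^t\d t'\,\e^{-i(t-t')H_0}\Phi(t'),\qquad
\mathcal G_\infty\Phi:=-i\,\one_I(H_0)\int_\R\d t\,\e^{itH_0}\Phi(t).
$$
After a Fourier transform in $t$, $\mathcal G$ is given by $-R_0^+$ at energies in $I$, and
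$\mathcal G_\infty$ by the traces. So (S1) implies
$$
\|\mathcal GV_\Lambda\Phi\|_*+\|\mathcal G_\infty V_\Lambda\Phi\|\lesssim\|\Phi\|_*.
$$
One also has
$$
\|\mathcal G\Phi\|_*+\|\mathcal G_\infty\Phi\|\lesssim\|\Phi\|_{L^1(\R;\H)}.
$$
By Minkowski's inequality, this reduces to the bound
$\|\mathsf P\one_{\{t>t'\}}\e^{-i(t-t')H_0}f\|_*\lesssim\|f\|$. For the part of $f$ with energy near
$I$ the bound follows from (S1). For the other part it follows from the boundedness in $\H$ of the
free resolvent.

The errors $\epsilon_j:=u_j-\mathsf P\widetilde u_j$ satisfy $\epsilon_0=0$ and
$$
\epsilon_j=\mathcal G(V_\Lambda\epsilon_{j-1}+\Phi_j),\qquad
s_j-f_j(\infty)=\mathcal G_\infty(V_\Lambda\epsilon_{j-1}+\Phi_j).
$$
Hence $\|\epsilon_j\|_*+\|s_j-f_j(\infty)\|\lesssim\varepsilon^2$ for $j=1,2$.

Let $r=c_1L$ and $v_j(t):=\e^{-itH_0}f_j(\infty)$. For $t\ge-\mu_1\Lambda$ one has
$\widetilde u_j=v_j$. For $t\le-\mu_1\Lambda$ both functions are $O(|t|^{-N})$ on $\Sigma_r$, again
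by integration by parts. Moreover $\mathsf Pv_j=v_j$, and $\mathsf P$ is a contraction in
$L^2(\R\times\Sigma_r)$. It follows that $u_j$ and $\e^{-itH_0}s_j$ both differ from $v_j$ by
$O(\varepsilon^2\sqrt r)$ in $L^2(\R\times\Sigma_r)$. The norm of $v_j$ in this space is
$O(\sqrt r)$. So the quadratic terms of $T_r(\varphi)$ and of $T_r^0(S\varphi)$ are both equal to
\begin{equation}\label{quadratic}
\iint_{\R\times\Sigma_r}\big(|v_1|^2+2\re(\overline{v_0}v_2)\big)+O(\varepsilon^2r).
\end{equation}

(iii) Let $\gamma(p):=\int_\R\d\mu\,\chi(\mu p)$. Then
$$
f_1(\infty)=-i\gamma(P)\cos(LP_2/P_1)\varphi,\qquad
f_2(\infty)=-\tfrac14\gamma(P)^2\big[1+\cos(2LP_2/P_1)\big]\varphi.
$$
The free evolution of each oscillating term is an integral with phase
$x\cdot p-tp^2/2\pm jLp_2/p_1$, where $j=1,2$. The vector $\nabla(p_2/p_1)$ is orthogonal to $p$ and
does not vanish. So if $c_1$ is small, the gradient of the phase is $\gtrsim|t|+L$ for
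$x\in\Sigma_r$. The higher derivatives of the phase are $\lesssim|t|+L$. These terms are therefore
$O((|t|+L)^{-N})$ on $\Sigma_r$.

Only the term $-\frac14\gamma(P)^2\varphi$ remains. By the polarised form of \eqref{free}, the
integral in \eqref{quadratic} equals $-r\Gamma+O(1)$, where
$\Gamma:=\<\varphi,\ell_\Sigma(P)\gamma(P)^2\varphi\>>0$. Thus
$$
\tau_r^{(2)}[V_\Lambda]=-\tfrac12r\Gamma+O(\varepsilon^2r)+O(1),
$$
and it suffices to take $\varepsilon$ small.
\end{proof}

\begin{Theorem}\label{T-sharp}
Let $d\ge2$, let $\Sigma$ satisfy Assumption \ref{A-Sigma}, and let
$0\ne\widehat\varphi\in C_0^\infty(\{p_1>0\})$.
\begin{enumerate}
\item[(a)] There is a real $V\in C^\infty(\R^d)$ with $|V(x)|\le C\<x\>^{-5/4}$ such that
$\tau_r(\varphi)$ has no finite limit as $r\to\infty$.
\item[(b)] There is a real $V\in C^\infty(\R^d)$ with $|V(x)|\le C\<x\>^{-5/4}\ln(2+|x|)$ such that
$\liminf_{r\to\infty}\tau_r(\varphi)=-\infty$.
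\end{enumerate}
In both cases $\varphi\in\D_s$ for all $s$. If $\Sigma$ is a ball centred at $0$, the same
statements hold for $\tau_r^{\rm in}(\varphi)$.
\end{Theorem}

\begin{proof}
Let $\lambda\ge1$, $V':=\lambda\Lambda^{-1/4}V_\Lambda$ and $r(\Lambda):=c_1\varepsilon\sqrt\Lambda$.
Then $r(\Lambda)[V']^2\lesssim\lambda^2$, and Lemma \ref{L-grating} gives
$\tau^{(2)}_{r(\Lambda)}[V']\le-c_1c_2\varepsilon\lambda^2$. By \eqref{second} there are
$c,\epsilon>0$ with the following property. If $[V]\le\epsilon$ and $\Lambda$ is large enough in
terms of $\lambda$, then for at least one of the two signs
\begin{equation}\label{drop}
\tau_{r(\Lambda)}[V\pm V']\le\tau_{r(\Lambda)}[V]-c\lambda^2.
\end{equation}

We define inductively $V^{(0)}:=0$ and
$V^{(j)}:=V^{(j-1)}\pm\lambda_j\Lambda_j^{-1/4}V_{\Lambda_j}$, with the sign given by \eqref{drop}.
Put $r_j:=r(\Lambda_j)$ and $r_0:=1$. Since $V^{(j-1)}$ has compact support, the limit
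$t_j:=\lim_r\tau_r[V^{(j-1)}]$ exists by Theorem \ref{T-delay}. Choose $r_j'\ge r_{j-1}+1$ such that
$|\tau_r[V^{(j-1)}]-t_j|\le c/10$ for $r\ge r_j'$. In case (a) take $\lambda_j:=1$. In case (b) take
$\lambda_j\ge1$ with $c\lambda_j^2\ge t_j+j$. Then take $\Lambda_j$ so large that:
\begin{itemize}
\item \eqref{drop} applies, $r_j\ge r_j'$ and $\ln\Lambda_j\ge\lambda_j$;
\item the support of the new term lies outside a ball containing that of $V^{(j-1)}$;
\item $[V^{(j)}-V^{(j-1)}]\le2^{-j}\epsilon$;
\item $|\tau_r[V^{(j)}]-\tau_r[V^{(j-1)}]|\le2^{-j}c/10$ for $1\le r\le r_j'$, which is possible by
\eqref{lip}.
\end{itemize}
The limit $V$ of the $V^{(j)}$ is smooth and has the stated decay. By construction and \eqref{lip},
$$
\tau_{r_j'}[V]\ge t_j-c/5,\qquad\tau_{r_j}[V]\le t_j-c\lambda_j^2+c/5.
$$
This proves (a) and (b).

For a ball, the quadratic term of $\tau_r^{\rm in}$ is given by \eqref{quadratic}. The same
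construction therefore applies.
\end{proof}

\begin{Remark}
For $d\ge2$, the bound $V=O(|x|^{-\kappa})$ thus guarantees the existence of time delay if and only
if $\kappa>\frac54$. The potentials of Theorem \ref{T-sharp} satisfy the compactness condition of
Assumption \ref{A-V} for every $\kappa<\frac54$. We do not decide the borderline case
$V=o(|x|^{-5/4})$.
\end{Remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{L-weights}]
(a) Each of $\Phi$ and $\partial_t\Phi$ is the convolution in $t$ of the other with a fixed Schwartz
function. Such convolutions are bounded in $L^2(m^2\d z)$. This proves the first claim.

By compactness, $\<x\>^\kappa V$ is $H_0$-bounded with relative bound $0$, and $|V_n|\le|V|$. Let
$\mathcal C$ be a unit cube and $\mathcal C'$ the concentric cube of side $3$. The interior elliptic
estimate
$$
\|\nabla f\|_{L^2(\mathcal C)}+\|\<x\>^\kappa Vf\|_{L^2(\mathcal C)}
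\lesssim\|H_nf\|_{L^2(\mathcal C')}+\|f\|_{L^2(\mathcal C')}
$$
then holds uniformly in $n$ and $\mathcal C$. We apply it to $U_n(t)$, for which
$2H_nU_n=-\partial_t^2U_n$. The weight is essentially constant on each cube, so the second claim
follows by summing over cubes and integrating in $t$.

(b) By a dyadic decomposition of the convolution kernel, $a=\sum_{j\ge0}a_j$, where
$\|a_j\|_\infty\lesssim2^{-2j}$ and the kernel of $a_j(P)$ is supported in $\{|x|\le2^j\}$. On a
cube of side $3\cdot2^j$ the weight varies by a factor $\lesssim2^{jN}$. Hence $a_j(P)$ has norm
$\lesssim2^{j(N-2)}$ in $L^2(m^2\d z)$, and these norms are summable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-finite}]
The function $v_k:=V_nu_{n,k}$ solves $(1+V_nR_0^+(k))v_k=V_nu_k^0[\varphi_n]$ in
$L^2(\{\rho<4^n\})$. The operator on the left is invertible for $k\in K$. It depends smoothly on $k$,
because the free resolvent does so between compactly supported cutoffs. So $v_k$ is smooth and
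compactly supported in $k$. By (S3), $\widehat{S_n\varphi_n}$ is smooth and compactly supported.

By (S3) and Stone's formula,
$$
u_{n,k}=u_k^0[\varphi_n^-]-R_0^+(k)v_k=u_k^0[\varphi_n^+]-R_0^-(k)v_k.
$$
The operators $\frac12R_0^\pm(k)$ are the Fourier transforms in $t$ of the retarded and advanced
inverses of $\Box$. Hence
$$
(U_n-U_n^\pm)(t)=-2\int_{\pm\infty}^t\d t'\,\frac{\sin((t-t')|P|)}{|P|}\,V_nU_n(t').
$$
Here $V_nU_n$ is a Schwartz function of $t$ with values in $L^2(\{\rho<4^n\})$. The operator
$|P|^{-1}\sin(t|P|)$ has norm $O(\<t\>)$ from $\H$ to $\H^1$, and its derivative in $t$ is bounded
in $\H$. Both enlarge supports by at most $|t|$. The claim follows.
\end{proof}

\end{document}
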